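\documentclass[aps,pra,preprint,amsfonts,amssymb]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\edd}{\varepsilon_{\mathrm{dd}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Asymptotic point-vortex dynamics in three-dimensional homogeneous dipolar superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of uniform dipolar Bose-Einstein condensates show that like-signed vortices follow noncircular orbits and that the speed of a vortex-antivortex pair depends on the polarisation. Existing point-vortex descriptions of such effects rely on fitted parameters. We derive the equations of motion of straight vortices from the dipolar Gross-Pitaevskii equation by an asymptotic expansion in their separation $s$, at any dipolar strength in the mean-field stable range and any tilt. The resulting Hamiltonian is complete through order $s^{-2}$, and the core enters it through two constants of a single stationary vortex. The leading correction is of order $s^{-2}\ln^2 s$, with a coefficient fixed by the ratio of the two sound speeds. Its lowest angular harmonic cancels for like-signed vortices and doubles for opposite-signed ones. We obtain the far-field density and phase of a vortex, the orbit and period of a like-signed pair, and the speed and oblique drift of a vortex dipole. The formulae account for the reported oval orbits and for the previously unexplained minimum of the translation speed. In quasi-two-dimensional condensates the same method gives an anisotropic $s^{-2}$ interaction, which is of longer range than the $s^{-3}$ interaction used in current models.
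\end{abstract}

\maketitle

\section{Introduction}
Because circulation in a superfluid is quantised, the flow of a Bose-Einstein condensate (BEC) containing straight, well-separated vortices is largely determined by their positions. These obey the point-vortex equations of an incompressible fluid, which underlie much of the theory of vortex lattices and turbulence~\cite{fetter09}. Corrections arise because the condensate is compressible, so that each vortex is surrounded by a slowly decaying depletion of the density.

In a dipolar BEC (dBEC) this depletion interacts through the long-ranged, anisotropic dipole-dipole interaction (DDI)~\cite{lahaye}. Vortices have now been observed in such gases~\cite{klaus}. Their cores are predicted to be elongated along the field~\cite{yipu}, and they may be pictured as lines of dipolar holes~\cite{klawunn}. For quasi-two-dimensional condensates, Mulkerin \textit{et al.}~\cite{mulkerin} calculated the dipolar potential of a model core and found anisotropic pair motion numerically. Prasad, Parker and Baggaley~\cite{prasad} showed by simulation that no confinement is needed for these effects. In a uniform three-dimensional dBEC they found $d$-wave lobes in the phase of a vortex, like-signed orbits that change from near-circles to Cassini-like ovals, and vortex-dipole speeds that depend on the dipolar strength, in one orientation nonmonotonically. They left open the form of the phase, the origin of the speed variation, and the construction of a point-vortex model.

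The closest subsequent work is that of Doran and Bland~\cite{doran}. They derive a phase profile by assuming that the density is constant on similar ellipses, and add a phenomenological $s^{-3}$ potential between vortices a distance $s$ apart. Their model reproduces quasi-two-dimensional simulations well, once the ellipticity has been fitted and a core size chosen. Systematic corrections to point-vortex motion are known for local, isotropic interactions, both in classical gases~\cite{leppington,llewellyn} and in the Gross-Pitaevskii equation~\cite{lucas}. To our knowledge none has been derived in the presence of the DDI.

Here we carry out that derivation. Our main result is the Hamiltonian system~\eqref{eq:ham}--\eqref{eq:Mm}, which contains every correction of relative order $s^{-2}$ and no parameter fitted to vortex dynamics. It contains the interaction between dipolar holes and also a second interaction of the same order. This one depends on the signs of the circulations, and couples the anisotropic tail of each vortex to the strain produced by the others. We borrow the product ansatz from Fetter~\cite{fetter65}, and the idea of eliminating the density from the action from Lucas and Sur\'owka~\cite{lucas}.

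Section~\ref{sec:form} sets out the model and our assumptions, and Sec.~\ref{sec:single} determines the far field of one vortex. The equations of motion are derived in Sec.~\ref{sec:model} and solved for like-signed pairs in Sec.~\ref{sec:same} and for vortex dipoles in Sec.~\ref{sec:dipole}. Section~\ref{sec:q2d} treats the quasi-two-dimensional case and Sec.~\ref{sec:conc} concludes. The integrals are evaluated in the Appendix.

\section{\label{sec:form}Formalism}
We start from the dipolar Gross-Pitaevskii equation (dGPE)~\cite{lahaye},
\begin{equation}
i\hbar\partial_t\psi=\Big\{-\frac{\hbar^2}{2m}\nabla^2+g\,[\,n+3\edd V_{\mathrm{dd}}*n\,]-\mu\Big\}\psi,
\qquad \widetilde V_{\mathrm{dd}}(\bk)=(\hat{\mathbf d}\cdot\hat\bk)^2-\tfrac13,
\end{equation}
with $n=|\psi|^2$, $0\le\edd<1$ and polarisation $\hat{\mathbf d}=(\sin\alpha,0,\cos\alpha)$. The vortices are parallel to $\hat z$ and all fields are independent of $z$. We measure density in units of its background value $n_0$, energy in units of $\mu_{\mathrm g}=gn_0(1-\edd)$, length in units of $\xi=\hbar/\sqrt{m\mu_{\mathrm g}}$ and time in units of $\hbar/\mu_{\mathrm g}$. In terms of the depletion $h=1-n$, the dGPE becomes
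\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi-(Wh)\psi,\label{eq:gpe}
\end{equation}
where $W$ acts in the $x$-$y$ plane as the Fourier multiplier
\begin{equation}
\widetilde W=\kappa^2\cos^2\theta_k+\sin^2\theta_k,\qquad
\kappa^2=1+\frac{3\edd\sin^2\alpha}{1-\edd}.
\end{equation}
Here $\theta_k$ is the polar angle of $\bk$, and $\kappa$ is the ratio of the sound speeds along $x$ and $y$. The static compressibility $1/\widetilde W$ is a Poisson kernel,
\begin{equation}
\frac1{\widetilde W}=\frac1\kappa\sum_{m\in\mathbb Z}(-\gamma)^{|m|}e^{2im\theta_k},
\qquad \gamma=\frac{\kappa-1}{\kappa+1}.\label{eq:poisson}
\end{equation}
With $\psi=\sqrt n\,e^{iS}$, $\bv=\nabla S$ and $\langle A,B\rangle=\int AB\,\dd^2r$, Eq.~\eqref{eq:gpe} follows from the Lagrangian
\begin{equation}
L=-\int\Big[n\,\partial_tS+\tfrac12nv^2+\tfrac12|\nabla\sqrt n|^2\Big]\dd^2r-\tfrac12\langle h,Wh\rangle.\label{eq:lag}
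\end{equation}

We expand at fixed $\kappa$ for vortex separations of order $s\gg1$, and write $\Ot(s^{-p})$ for $O(s^{-p})$ up to powers of $\ln s$. This is a formal asymptotic expansion: we track the order of each discarded term but do not prove error bounds. It rests on three assumptions.
\begin{enumerate}
\item[(i)] There is a stationary vortex with one simple zero and the symmetries $\psi(-\br)=-\psi(\br)$ and $\psi(x,-y)=\psi^*(x,y)$. In polar coordinates $(\rho,\theta)$, its depletion $h$ and phase correction $\delta S=S-\theta$ have far-field expansions in powers and logarithms of $\rho$ that begin at $\Ot(\rho^{-2})$.
\item[(ii)] This vortex is stable to $z$-independent perturbations, and its only zero-frequency modes are translations and phase rotation.
\item[(iii)] No sound is present other than that generated by the motion of the vortices.
\end{enumerate}
The decay rate in (i) will be seen to be self-consistent.

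\section{\label{sec:single}Single Vortex Structure}
A stationary vortex satisfies
\begin{equation}
\nabla\cdot(n\bv)=0,\qquad f\equiv Wh=\frac{v^2}2-\frac{\nabla^2\sqrt n}{2\sqrt n}.\label{eq:stat}
\end{equation}
By (i), $f=1/(2\rho^2)+\Ot(\rho^{-4})$. The mean-field potential $f$ is therefore isotropic far from the core, although the density is not. We define the first core constant, a length $a$, by
\begin{equation}
\int_{\rho<\rho_0}f\,\dd^2r=\pi\ln(\rho_0/a)+\Ot(\rho_0^{-2}).\label{eq:adef}
\end{equation}
Since $f$ is even, its Fourier transform at small $k$ is
\begin{equation}
\tilde f=\pi\lambda+\Ot(k^2),\qquad \lambda=\ln\frac{2e^{-\gamma_{\mathrm E}}}{ka},\label{eq:ft}
\end{equation}
where $\gamma_{\mathrm E}$ is Euler's constant.

Let $\ell=\ln(\rho/a)$ and $\ell_m=\ell-H_{|m|}$, where $H_m=\sum_{j=1}^m1/j$ and $H_0=0$. Weber's integral,
\begin{equation}
\int_0^\infty k^{p}J_n(k\rho)\,\dd k=\frac{2^p}{\rho^{p+1}}\frac{\Gamma[(n+1+p)/2]}{\Gamma[(n+1-p)/2]},\label{eq:weber}
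\end{equation}
continued analytically to $p=1+\nu$, gives for $\rho>0$
\begin{equation}
\int\frac{\dd^2k}{4\pi^2}\,e^{i\bk\cdot\br}(-1)^me^{2im\theta_k}e^{-\nu\lambda}
=\frac{e^{2im\theta}}{\pi\rho^2}\Big(|m|-\frac\nu2\Big)e^{-\nu\ell_m+O(\nu^3)}.\label{eq:master}
\end{equation}
We differentiate once at $\nu=0$ and use Eqs.~\eqref{eq:poisson} and \eqref{eq:ft} in $h=W^{-1}f$. Up to $\Ot(\rho^{-4})$,
\begin{align}
h&=\frac1{\kappa\rho^2}\sum_{m\in\mathbb Z}\gamma^{|m|}\big(|m|\ell_m+\tfrac12\big)e^{2im\theta}\label{eq:h}\\
&=\frac1{2|\zeta|^2}+\frac{\kappa^2-1}{2\kappa}\Real\frac{\ell-1+\ln(1-\gamma e^{-2i\theta})}{\zeta^2},
\qquad\zeta=x+i\kappa y.\nonumber
\end{align}
The second line uses $\sum_m mH_m\tau^m=\tau[1-\ln(1-\tau)]/(1-\tau)^2$. For $\kappa>1$ the tail is thus enhanced by a logarithm, and far from the core the density exceeds its background value in the sectors $|x|<\kappa|y|$. The angular average of $\tilde h$ is $\pi\lambda/\kappa+\Ot(k^2)$, so that
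\begin{equation}
\int_{\rho<\rho_0}h\,\dd^2r=\frac\pi\kappa\,\ell(\rho_0)+\Ot(\rho_0^{-2}).\label{eq:mass}
\end{equation}

In the far field the continuity equation reads $\nabla^2\delta S=\rho^{-2}\partial_\theta h$. By the symmetries in (i) we may write
\begin{equation}
\delta S=\frac1{\kappa\rho^2}\sum_{m\ge1}\Phi_m(\ell)\sin2m\theta+\Ot(\rho^{-4}).\label{eq:phase}
\end{equation}
Then $\Phi_m''-4\Phi_m'-4(m^2-1)\Phi_m=-2m\gamma^m(2m\ell_m+1)$, and the solutions polynomial in $\ell$ are
\begin{equation}
\Phi_1=\frac\gamma2\Big(\ell^2-\frac\ell2-\frac18\Big)+\frac b2,\qquad
\Phi_{m\ge2}=\frac{m\gamma^m}{2(m^2-1)}\Big(2m\ell_m+1-\frac{2m}{m^2-1}\Big).\label{eq:Phi}
\end{equation}
The $m=1$ term is resonant because $\rho^{-2}\sin2\theta$ is harmonic. This produces the squared logarithm and leaves a second core constant $b$, which vanishes for an axisymmetric vortex. The $\cos2\theta$ term of Eq.~\eqref{eq:h} and the $\sin2\theta$ term of Eq.~\eqref{eq:phase} describe lobes offset by $\pi/4$, as seen in Ref.~\cite{prasad}.

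The constant $b$ also measures how the vortex couples to a straining flow. Put $\chi=xy$ and write $h\bv=\nabla\theta+\nabla\delta S-n\bv$. The integral of $\nabla\theta\cdot\nabla\chi$ over a disc vanishes. The other two terms reduce to boundary integrals, because $\nabla^2\chi=0$ and $\nabla\cdot(n\bv)=0$. Up to $\Ot(\rho_0^{-2})$ this gives
\begin{equation}
\int_{\rho<\rho_0}h\,\bv\cdot\nabla\chi\,\dd^2r
=\oint(\delta S\,\partial_\rho\chi-\chi\,\partial_\rho\delta S)
=\frac{\pi}{2\kappa}(4\Phi_1-\Phi_1')
=\frac\pi\kappa\big[\gamma(\ell^2-\ell)+b\big]_{\rho_0}.\label{eq:quad}
\end{equation}

The length $a$ is fixed by the line energy, which we write as $E=E_{\mathrm{kin}}+\frac12\langle h,Wh\rangle=\pi\ln(\rho_0/a_E)$. Under $\psi(\br)\to\psi(\br/\beta)$ the kinetic energy $E_{\mathrm{kin}}$ changes by $-\pi\ln\beta$. The interaction energy is multiplied by $\beta^2$, since $\widetilde W$ is independent of $|\bk|$. Stationarity then requires $\langle h,f\rangle=\pi$, as for contact interactions~\cite{bmr}. Equation~\eqref{eq:stat} gives $\int nf=E_{\mathrm{kin}}$, so $\int f=E+\pi/2$ and
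\begin{equation}
a=e^{-1/2}a_E.
\end{equation}
For $\kappa=1$ the known line energy~\cite{gp} gives $a_0=e^{-1/2}/(1.464\sqrt2)\approx0.293$. If the vortex minimises the line energy, then
\begin{equation}
a_0\sqrt{2/(1+\kappa^2)}\le a\le a_0.
\end{equation}
The upper bound follows from $\widetilde W\ge1$. The lower bound follows from an axisymmetric trial state, on which $\widetilde W$ acts as its average $(1+\kappa^2)/2$, and it is exact to first order in $\kappa^2-1$.

\section{\label{sec:model}The Point-Vortex Model}
\subsection{Reduction of the action}
Consider vortices of charge $q_j=\pm1$ whose density zeros lie at $\br_j(t)$, with separations $s_{jk}$. Let $(\rho_j,\theta_j)$ be polar coordinates about $\br_j$. We denote by $\psi_j$, $n_j$, $h_j$, $f_j$ and $\bv_j=\bu_j+\nabla\delta S_j$ the fields of the exact stationary vortex placed there, where $\bu_j=q_j\nabla\theta_j$. The usual point-vortex velocity is $\mathbf U_j=\sum_{k\ne j}\bu_k(\br_j)$.

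For the incompressible flow with $\dot\br_j=\mathbf U_j$, the Bernoulli function $\partial_tS+v^2/2$ equals $\sum_j1/(2\rho_j^2)+G$, where
\begin{equation}
G=\sum_{j<k}\bu_j\cdot\bu_k-\sum_j\mathbf U_j\cdot\bu_j=\sum_{j<k}q_jq_kG_{jk},\qquad
G_{jk}=\frac{2\sin^2(\theta_j-\theta_k)}{s_{jk}^2}.\label{eq:G}
\end{equation}
To verify the last form, put $\mathbf p=\br-\br_j$ and $\mathbf p'=\br-\br_k$. Over the common denominator $p^2p'^2s_{jk}^2$, the three terms belonging to this pair have numerator $2[p^2p'^2-(\mathbf p\cdot\mathbf p')^2]$. In particular $G$ is bounded and square integrable.

We evaluate the Lagrangian on the state
\begin{equation}
\Psi=e^{-\eta/2}\prod_j\psi_j,
\end{equation}
where $\eta$ is $W^{-1}G$ smoothed over one healing length. This state is accurate enough for our purpose. Between the cores its depletion $\sum_jh_j+\eta$ solves Bernoulli's equation through order $s^{-2}$, and the continuity equation requires a further phase of size only $\Ot(s^{-2})$. Within a core, $\Psi$ is the exact vortex boosted to velocity $\mathbf U_j$, up to perturbations of size $\Ot(s^{-2})$. By (ii) the response to these is of the same size. The action is stationary at the true solution, so these errors enter quadratically and change $L$ by $\Ot(s^{-4})$. Retardation matters only for $\rho\gtrsim s^2$, where $h=\Ot(\rho^{-2})$, and it too contributes $\Ot(s^{-4})$.

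In what follows, terms of order $s^{-3}$ arise only from the neighbourhood of a core. There $h_j$, $f_j$ and $\delta S_j$ are even and $\bv_j$ is odd. These terms are integrals of odd functions and vanish.

An integration by parts gives
\begin{equation}
\frac12\int|\nabla\sqrt n|^2=-\sum_j\int n\,\frac{\nabla^2\sqrt{n_j}}{2\sqrt{n_j}}
-\frac14\sum_{j<k}\int n\,\nabla\ln n_j\cdot\nabla\ln n_k+\frac18\int n|\nabla\eta|^2,
\end{equation}
and the last two terms are $\Ot(s^{-4})$. Now let $F=\sum_jf_j$ and $Y=\partial_tS+\sum_{j<k}\bv_j\cdot\bv_k$. Using Eq.~\eqref{eq:stat} for each vortex, Eq.~\eqref{eq:lag} becomes
\begin{equation}
L=-\int(F+Y)+\langle h,F+Y\rangle-\tfrac12\langle h,Wh\rangle+\Ot(s^{-4}).\label{eq:L1}
\end{equation}

We take the first integral over a large disc. There $\int F$ is a constant. The phase corrections drop out of $\int Y$, because $\int\nabla\delta S_j=0$, $\int\bu_j\cdot\nabla\delta S_k=0$ and $\int\nabla\delta S_j\cdot\nabla\delta S_k=\Ot(s^{-4})$. Apart from a constant, what remains is the standard point-vortex Lagrangian,
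\begin{equation}
L_0=\pi\sum_jq_j(\dot x_jy_j-x_j\dot y_j)+2\pi\sum_{j<k}q_jq_k\ln s_{jk}.
\end{equation}

For the other terms we put $\mathbf w_j=\dot\br_j-\mathbf U_j$ and split $Y=G-\sum_j\mathbf w_j\cdot\bv_j+Y'$, where
\begin{equation}
Y'=\sum_j\nabla\delta S_j\cdot\Big(\sum_{k\ne j}\bu_k-\mathbf U_j\Big)+\sum_{j<k}\nabla\delta S_j\cdot\nabla\delta S_k.
\end{equation}
These three parts are treated in turn.

The part containing $G$ is handled by completing the square:
\begin{equation}
\langle h,F+G\rangle-\tfrac12\langle h,Wh\rangle=\tfrac12\langle F+G,W^{-1}(F+G)\rangle-\tfrac12\langle e,We\rangle,\label{eq:square}
\end{equation}
with $e=h-\sum_jh_j-W^{-1}G$. The residual $e$ consists of products such as $h_jh_k$ and $h_j\eta$, together with the smoothing error. It is $\Ot(s^{-2})$ in a core and decays as $s^{-2}\rho_j^{-2}$ outside, up to logarithms. Hence $\langle e,We\rangle=\Ot(s^{-4})$.

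The part containing $Y'$ is dominated by the cores. Let $\chi_j$ be the quadratic term in the Taylor expansion of $\sum_{k\ne j}q_k\theta_k$ about $\br_j$, so that $\nabla\chi_j$ is the local straining flow. Then
\begin{equation}
\langle h,Y'\rangle=\sum_j\int h_j\nabla\delta S_j\cdot\nabla\chi_j+\Ot(s^{-4}),
\end{equation}
and each integral converges.

The part containing $\mathbf w_j$ is $-\sum_j\mathbf w_j\cdot\int h\bv_j$. Parity gives $\int h_j\bv_j=0$. Also $W^{-1}\nabla\ln\rho=\kappa^{-1}\nabla\ln|\zeta|$, since $(\kappa^2\partial_x^2+\partial_y^2)\ln|\zeta|=2\pi\kappa\,\delta(\br)$. Therefore $\int h\bv_j=2\pi q_j\hat z\times\boldsymbol\delta_j+\Ot(s^{-3})$, where
\begin{equation}
\boldsymbol\delta_j=\frac1{2\pi\kappa}\int(F-f_j+G)\,\nabla\ln|\zeta_j|\,\dd^2r\label{eq:delta}
\end{equation}
and $\zeta_j=x-x_j+i\kappa(y-y_j)$. A displacement $\br_j\to\br_j+\boldsymbol\delta_j$ changes $L_0$ by $-2\pi\sum_jq_j\mathbf w_j\cdot(\hat z\times\boldsymbol\delta_j)$, up to a total derivative and $\Ot(s^{-4})$. This part is thus absorbed by using $\bR_j=\br_j+\boldsymbol\delta_j$ as coordinates.

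\subsection{The Hamiltonian}
Collecting terms and dropping the constant self-energies, we obtain
\begin{equation}
2\pi q_j\dot\bR_j=-\hat z\times\nabla_{\bR_j}\mathcal H,\qquad
\mathcal H=-2\pi\sum_{j<k}q_jq_k\ln|\bR_j-\bR_k|-\mathcal U+\Ot(s^{-4}),\label{eq:ham}
\end{equation}
where
\begin{equation}
\mathcal U=\sum_{j<k}\langle h_j,f_k\rangle+\sum_j\Big[\langle h_j,G\rangle+\int h_j\nabla\delta S_j\cdot\nabla\chi_j\Big]+\tfrac12\langle G,W^{-1}G\rangle.\label{eq:U}
\end{equation}
At this order $\mathcal U$ may be evaluated at either $\br_j$ or $\bR_j$.

For one pair, let $\br_2-\br_1=s(\cos\varphi,\sin\varphi)$ and $\sigma=q_1q_2$. From now on $\ell=\ln(s/a)$ and $\ell_m=\ell-H_{|m|}$. The integrals are evaluated in the Appendix, with the result
\begin{equation}
\boxed{\;\mathcal U_{12}=\frac\pi{\kappa s^2}\Big[A_0-2\sigma b\cos2\varphi+2\sum_{m\ge1}\gamma^mA_m\cos2m\varphi\Big]\;}\label{eq:pair}
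\end{equation}
where
\begin{align}
A_0&=\ell+\tfrac32+\sigma(2\ell+1),\nonumber\\
A_1&=\ell^2-\ell-\tfrac12-\sigma\big(\ell^2-\tfrac32\ell+\tfrac98\big),\label{eq:Am}\\
A_{m\ge2}&=m\ell_m^2+\ell_m+\frac1{m(m^2-1)}-\sigma\Big[\frac{2m\ell_m+1}{m^2-1}-\frac{3m^2-1}{m(m^2-1)^2}\Big].\nonumber
\end{align}
Written as a complex number, the canonical separation $\bR=\bR_2-\bR_1$ is related to the separation of the density zeros by
\begin{gather}
R=se^{i\varphi}\Big\{1-\frac1{\kappa s^2}\Big[M_0+\sum_{m\ge1}\gamma^m\big(M_me^{2im\varphi}-M_{m-1}e^{-2im\varphi}\big)\Big]\Big\},\label{eq:R}\\
M_0=\ell+\sigma,\qquad M_{m\ge1}=\ell_m-\frac\sigma{m(m+1)}.\label{eq:Mm}
\end{gather}
The series converge geometrically, since $\gamma<1$.

For more than two vortices, $\mathcal U$ is the sum of the pair terms~\eqref{eq:pair} and of two kinds of many-body term. The first is $q_kq_l\langle h_j,G_{kl}\rangle$ with $j\ne k,l$. It is $O(\ell/s^2)$ and depends on the core only through $a$, by Eq.~\eqref{eq:ft}. The second consists of the cross terms between different pairs in $\frac12\langle G,W^{-1}G\rangle$. These are $O(s^{-2})$ and independent of the core.

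The leading correction is therefore pairwise for any number of vortices. Its series can be summed:
\begin{gather}
\mathcal U_{12}=\frac{2\pi\ell^2}{\kappa s^2}\big[K(\varphi)-\sigma\gamma\cos2\varphi\big]+O(\ell/s^2),\label{eq:lead}\\
K(\varphi)=\sum_{m\ge1}m\gamma^m\cos2m\varphi=\frac{\kappa^2-1}4\,\frac{\cos^2\varphi-\kappa^2\sin^2\varphi}{(\cos^2\varphi+\kappa^2\sin^2\varphi)^2}.
\end{gather}
The term $K$ is the interaction of two lines of holes, screened by the surrounding condensate. The term proportional to $\sigma$ is the coupling~\eqref{eq:quad} of each vortex to the strain of the other. It has no counterpart in the hole picture, and its size is exactly that of the first harmonic of $K$.

\section{\label{sec:same}Same-signed Vortex Pair Dynamics}
For $q_1=q_2=1$ the midpoint of the pair is fixed and $\pi\dot\bR=-\hat z\times\nabla_\bR\mathcal H$, so the separation follows a level curve of $\mathcal H$. The real part of the logarithm of Eq.~\eqref{eq:R} is
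\begin{equation}
\ln|R|=\ln s-\frac1{\kappa s^2}\Big[M_0+\sum_{m\ge1}\gamma^m(M_m-M_{m-1})\cos2m\varphi\Big].\label{eq:lnR}
\end{equation}
Inserting this in $\mathcal H=\mathrm{const}$ gives the orbit of the density zeros,
\begin{equation}
\frac{s(\varphi)}{\bar s}=1-\frac1{\kappa\bar s^2}\Big[\sum_{m\ge1}\gamma^m(A_m-M_m+M_{m-1})\cos2m\varphi-b\cos2\varphi\Big]+\Ot(\bar s^{-4}),\label{eq:orbit}
\end{equation}
where $\bar s$ is the angular average of $s$, and $\ell$ is evaluated at $\bar s$.

The period is $T=\pi|\dd\mathcal A/\dd\mathcal H|$, where $\mathcal A=\pi\bar R^2$ is the area enclosed by $\bR$. Only the isotropic terms affect this area at first order. They give $\mathcal H=-2\pi\ln\bar R-\pi(3\ell+\frac52)/(\kappa\bar R^2)$ and $\bar R^2=\bar s^2-2(\ell+1)/\kappa$. Hence
\begin{equation}
\frac{2\pi}T=\frac2{\bar s^2}\Big[1-\frac{\ell-1}{\kappa\bar s^2}+\Ot(\bar s^{-4})\Big].\label{eq:period}
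\end{equation}

The bracket in Eq.~\eqref{eq:orbit} begins as
\begin{equation}
\big[\gamma\big(\tfrac12\ell+\tfrac78\big)-b\big]\cos2\varphi+\gamma^2\big(2\ell_2^2-\tfrac13\ell_2+\tfrac{11}{18}\big)\cos4\varphi+\cdots.
\end{equation}
The squared logarithm has cancelled from the elliptical harmonic. A weakly dipolar orbit is therefore much closer to a circle than the hole picture would suggest. As $\gamma$ grows the higher harmonics take over, and at leading order
\begin{equation}
\frac{s(\varphi)}{\bar s}=1-\frac{\ell^2}{\kappa\bar s^2}\big[K(\varphi)-\gamma\cos2\varphi\big]+O(\ell/\bar s^2).\label{eq:oval}
\end{equation}
This curve is not an ellipse. It is longer across the field than along it, because the bracket at $\varphi=0$ exceeds that at $\varphi=\pi/2$ by $2\sum_{m=3,5,\dots}m\gamma^m>0$.

The peak of $K$ at $\varphi=0$ has half-width $\arctan(1/\kappa)$ and produces a waist where the pair is aligned with the field. For $\alpha=\pi/2$ and $\edd=0.3$, $0.6$ and $0.9$, the depth of the waist in Eq.~\eqref{eq:oval} is $0.08$, $0.31$ and $1.15$ times $\ell^2/\bar s^2$. The corresponding half-widths are $33^\circ$, $23^\circ$ and $11^\circ$. This is the progression from near-circles to Cassini-like ovals, with long axis perpendicular to the field, that was reported at these values of $\edd$ in Ref.~\cite{prasad}.

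\section{\label{sec:dipole}Vortex Dipole Dynamics}
For $q_2=-q_1=1$, Eq.~\eqref{eq:ham} conserves $\bR$, and both vortices move with the velocity $\mathbf V=-\hat z\times\nabla_\bR\mathcal H/2\pi$. To the order retained, the speed is $V=\partial_{|R|}\mathcal H/2\pi$. Let a prime denote $\partial/\partial\ell$. Converting from $|R|$ to $s$ with Eq.~\eqref{eq:lnR}, we find that the isotropic terms combine into $A_0-\frac12A_0'+M_0$, which vanishes for $\sigma=-1$. What remains is
\begin{equation}
Vs=1+\frac1{\kappa s^2}\Big[2b\cos2\varphi+\sum_{m\ge1}\gamma^m(2A_m-A_m'+M_m-M_{m-1})\cos2m\varphi\Big]+\Ot(s^{-4}).\label{eq:speed}
\end{equation}
For $\kappa=1$ the correction disappears. This agrees with the classical result that weak compressibility leaves the speed of a point-vortex pair unchanged at this order~\cite{leppington,llewellyn}. It provides an independent check, because the cancellation involves every term of $A_0$ and $M_0$.

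The angular derivative of $\mathcal H$ and the argument of Eq.~\eqref{eq:R} together rotate $\mathbf V$ anticlockwise from the binormal by the angle
\begin{equation}
\Theta=\frac1{\kappa s^2}\Big[2b\sin2\varphi+\sum_{m\ge1}\gamma^m(2mA_m-M_m-M_{m-1})\sin2m\varphi\Big]+\Ot(s^{-4}).\label{eq:drift}
\end{equation}
A vortex dipole thus drifts obliquely in general. The drift vanishes at $\varphi=0$ and $\pi/2$, which are the orientations simulated in Ref.~\cite{prasad}.

In these two orientations the speed is $Vs=1+C\ell^2/s^2+O(\ell/s^2)$, with
\begin{equation}
C_\parallel=\frac2\kappa\Big[\frac{\kappa^2-1}4+\frac{\kappa-1}{\kappa+1}\Big]\quad(\varphi=0),\qquad
C_\perp=-\frac2\kappa\Big[\frac{\kappa^2-1}{4\kappa^2}+\frac{\kappa-1}{\kappa+1}\Big]\quad(\varphi=\pi/2).\label{eq:C}
\end{equation}
The first coefficient increases strictly with $\kappa$, since $\frac12\,\dd C_\parallel/\dd\kappa>\frac14-(\kappa+1)^{-2}\ge0$. The second is negative for $\kappa>1$ and tends to zero both as $\kappa\to1$ and as $\kappa\to\infty$. Its stationary points satisfy
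\begin{equation}
5\kappa^4-6\kappa^3-6\kappa^2-6\kappa-3=0.
\end{equation}
By Descartes' rule there is exactly one positive root, $\kappa\approx2.11$, which corresponds to $\edd\approx0.53$ for $\alpha=\pi/2$.

A well-separated pair therefore speeds up monotonically with $\edd$ when the field lies along its separation. When the field lies along its direction of motion, it slows down, passes through a single minimum and then recovers. Both behaviours were reported in Ref.~\cite{prasad} at $s=6.25\xi$ and $12.5\xi$, without an explanation. Equation~\eqref{eq:C} shows that the minimum comes from a competition. The anisotropy in the bracket grows with $\kappa$ and saturates, while the mean compressibility $1/\kappa$ keeps falling. The value $0.53$ is the limit for $s/\xi\to\infty$ and is approached only logarithmically, so at these separations a quantitative comparison should use the full Eq.~\eqref{eq:speed}. The different behaviour found at $s=3.125\xi$, where the cores overlap, lies outside our expansion.

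\section{\label{sec:q2d}Quasi-Two-Dimensional Condensates}
Under tight confinement along $z$, the effective interaction $\widetilde W(\bk)$ is bounded and, once normalised by its value at $k=0$, equals $1+O(k)$~\cite{mulkerin}. Long waves are now isotropic, but for tilted dipoles the core is not. We retain assumptions (i)--(iii). Equations~\eqref{eq:adef} and \eqref{eq:ft} are unchanged, although $a$ is no longer given by $e^{-1/2}a_E$. They imply $h=1/(2\rho^2)+\Ot(\rho^{-3})$, and the continuity equation then gives
\begin{equation}
\delta S=\frac{b\sin2\theta}{2\rho^2}+\Ot(\rho^{-3}).\label{eq:q2dphase}
\end{equation}

The reduction of Sec.~\ref{sec:model} goes through with $\eta$ equal to the smoothed $G$. We write $h=\sum_jh_j+G+e$, and the right-hand side of Eq.~\eqref{eq:square} is replaced by
\begin{equation}
\sum_j\langle h_j,\tfrac12F+G\rangle+\tfrac12\langle G,G\rangle-\langle\tfrac12G+e,(W-1)G\rangle-\tfrac12\langle e,We\rangle.
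\end{equation}
The last two terms are $\Ot(s^{-3})$, because $\tilde G=O(s^{-2}k^{-2})$ for $ks\gg1$. Equations~\eqref{eq:ham}--\eqref{eq:Mm} therefore hold with $\kappa=1$, $\gamma=0$ and a remainder $\Ot(s^{-3})$ in $\mathcal H$. The anisotropic part of the pair energy is $2\pi\sigma b\cos2\varphi/s^2$. The like-signed orbit and the vortex-dipole speed are
\begin{equation}
\frac{s(\varphi)}{\bar s}=1+\frac{b\cos2\varphi}{\bar s^2}+\Ot(\bar s^{-3}),\qquad
Vs=1+\frac{2b\cos2\varphi}{s^2}+\Ot(s^{-3}).
\end{equation}

No symmetry forces $b$ to vanish when the dipoles are tilted. Unless it does so accidentally, this charge-dependent term dominates at large $s$ over the anisotropic hole-hole interaction of Refs.~\cite{mulkerin,doran}, which is $\Ot(s^{-3})$. Equation~\eqref{eq:q2dphase} also shows that a radius-independent anisotropic phase, such as that of Ref.~\cite{doran} at fixed ellipticity, can hold only over a limited range of distances. Doran and Bland consider a radius-dependent ellipticity, and Eq.~\eqref{eq:q2dphase} fixes how the anisotropy must decay.

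\section{\label{sec:conc}Conclusion}
We have derived the first correction to point-vortex dynamics in a uniform dBEC, for arbitrary tilt and $0\le\edd<1$. The correction is Hamiltonian. It is determined by the sound-speed ratio $\kappa$ and by two constants $a$ and $b$, which are read off from one stationary vortex through Eqs.~\eqref{eq:adef} and \eqref{eq:quad}. The coefficient of its leading term needs neither constant. The pair motions previously known from simulation follow as the explicit laws~\eqref{eq:orbit} and \eqref{eq:speed}. The theory also predicts the orbital period, the oblique drift of vortex dipoles, and the cancellation of the leading elliptical harmonic of like-signed orbits.

These results are asymptotic and conditional on assumptions (i)--(iii). They are not uniform as $\edd\to1$, and we have not obtained $a$ or $b$ in closed form. Our comparison with Ref.~\cite{prasad} concerns the trends reported there, and we have performed no simulations. A sharp test would be to measure $s^2(Vs-1)$ against $\ln s$. The result should approach a parabola whose leading coefficient is given by Eq.~\eqref{eq:C}. Natural next steps are to apply Eq.~\eqref{eq:U} to vortex lattices and to extend the reduction to curved vortex lines.

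\appendix
\section{Evaluation of the Pair Integrals}
Each contribution to $\mathcal U_{12}$ has the form
\begin{equation}
\frac\pi{\kappa s^2}\sum_{m\in\mathbb Z}\gamma^{|m|}c_{|m|}\,e^{2im\varphi},\label{eq:form}
\end{equation}
apart from the term in $b$. The coefficients $A_m$ of Eq.~\eqref{eq:Am} are the sums of the three sets $c_m$ found below.

\subsection{Interaction of the two depletions}
At large $s$, $\langle h_1,f_2\rangle$ is the inverse Fourier transform of $\pi^2\lambda^2/\widetilde W$. Differentiating Eq.~\eqref{eq:master} twice at $\nu=0$ gives
\begin{equation}
c^{(1)}_m=m\ell_m^2+\ell_m.
\end{equation}

\subsection{Coupling of a vortex to the ambient flow}
Place vortex 1 at the origin and set $t=\rho/s$ and $\theta'=\theta-\varphi$. By the sine rule,
\begin{equation}
s^2G_{12}=\frac{2\sin^2\theta'}{1-2t\cos\theta'+t^2}=\sum_{n\in\mathbb Z}G_{|n|}(t)\,e^{in\theta'}.
\end{equation}
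Expanding the denominator as a Poisson kernel gives, for $t<1$,
\begin{equation}
G_0=1,\qquad G_1=\tfrac12t,\qquad G_{n\ge2}=-\tfrac12(1-t^2)\,t^{n-2}.\label{eq:Gn}
\end{equation}
For $t>1$ we have $G_n(t)=t^{-2}G_n(1/t)$.

The two vortices contribute equally to the bracket in Eq.~\eqref{eq:U}. We split the integral for vortex 1 at a radius $1\ll\rho_0\ll s$, and write $\ell_*=\ln(\rho_0/a)$. Inside this radius,
\begin{equation}
\chi_1=-\frac{q_2\rho^2}{2s^2}\sin2\theta',\qquad \sigma G_{12}\simeq\frac{\sigma}{s^2}+\bu_1\cdot\nabla\chi_1.
\end{equation}
The inner integrand is thus $h_1(\sigma/s^2+\bv_1\cdot\nabla\chi_1)$. The part of $\chi_1$ proportional to $x^2-y^2$ drops out by reflection symmetry. By Eqs.~\eqref{eq:mass} and \eqref{eq:quad}, the inner regions of both vortices together give
\begin{equation}
\frac{2\pi\sigma}{\kappa s^2}\Big\{\ell_*-\big[\gamma(\ell_*^2-\ell_*)+b\big]\cos2\varphi\Big\}.\label{eq:inner}
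\end{equation}

Outside $\rho_0$ the term in $\delta S_1$ is negligible and Eq.~\eqref{eq:h} applies. The outer regions contribute $4\sigma I_m$ to $c_m$, where
\begin{equation}
I_m=\int_{\rho_0/s}^\infty\frac{\dd t}t\,\big[m(\ell_m+\ln t)+\tfrac12\big]\,G_{2m}(t).
\end{equation}
We omit terms that vanish as $\rho_0/s\to0$. Then $I_0=\frac12(\ell-\ell_*+\frac12)$. For $m=1$ we separate the constant $-\frac12$ from $G_2$ on $t<1$. The remainder has integrals $\frac18$ and $-\frac7{32}$ against $\dd t/t$ and $\ln t\,\dd t/t$, so
\begin{equation}
I_1=-\tfrac14(\ell^2-\ell)+\tfrac14(\ell_*^2-\ell_*)+\tfrac18\big(\ell-\tfrac12\big)-\tfrac7{32}.
\end{equation}
For $m\ge2$ we need
\begin{equation}
\int_0^\infty G_{2m}\frac{\dd t}t=-\frac1{2(m^2-1)},\qquad
\int_0^\infty G_{2m}\ln t\,\frac{\dd t}t=\frac{3m^2-1}{4m^2(m^2-1)^2}.
\end{equation}
On adding Eq.~\eqref{eq:inner}, all dependence on $\ell_*$ cancels. We are left with the term in $b$ of Eq.~\eqref{eq:pair} and
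\begin{gather}
c_0^{(2)}=\sigma(2\ell+1),\qquad c^{(2)}_1=-\sigma\big(\ell^2-\tfrac32\ell+\tfrac98\big),\nonumber\\
c^{(2)}_{m\ge2}=-\sigma\Big[\frac{2m\ell_m+1}{m^2-1}-\frac{3m^2-1}{m(m^2-1)^2}\Big].
\end{gather}

\subsection{The term quadratic in $G$}
The integral $\langle G_{12},W^{-1}G_{12}\rangle$ scales as $s^{-2}$, so we set $s=2$. Let $\bk$ make an angle $\beta$ with the separation, and put $c=|\cos\beta|$ and $d=|\sin\beta|$. Use coordinates $t$ along $\bk$ and $u$ across it, with the vortices at $(u,t)=\pm(d,c)$. Then $4G_{12}=-\Real(\mathcal E-1)$, where
\begin{equation}
\mathcal E=\frac{[u-d+i(t-c)]\,[u+d-i(t+c)]}{[u-d-i(t-c)]\,[u+d+i(t+c)]}=1-\frac{4ic}u+O(u^{-2}).
\end{equation}
We integrate over $u$ by closing the contour in the upper half plane. For $|t|<c$ no pole is enclosed, and the large arc gives $\int G_{12}\,\dd u=\pi c$. For $t>c$ the pole at $u=d+i(t-c)$ is enclosed, and its residue is $2i(t-c)(d-ic)/(d+it)$. The projection is even in $t$, and the two cases combine into
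\begin{equation}
\int G_{12}\,\dd u=\pi\,p\big(\max(|t|,c)\big),\qquad p(t)=\frac t{t^2+d^2}.
\end{equation}
It follows that $k\tilde G_{12}=-2\pi\int_c^\infty p'(t)\sin kt\,\dd t$, and hence
\begin{equation}
\int_0^\infty k|\tilde G_{12}|^2\dd k=2\pi^2\int_c^\infty p'(t)J(t)\,\dd t,\qquad
J(t)=\int_c^\infty p'(t')\ln\frac{t+t'}{|t-t'|}\,\dd t'.
\end{equation}
Writing $p=\Real(t-id)^{-1}$ and integrating by parts gives
\begin{equation}
J(t)=-c\ln\frac{t+c}{t-c}-p(t)\ln(t^2-c^2),\qquad J(c)=-2c\ln2c.
\end{equation}
The first term of $J$ contributes $-2cJ(c)=4c^2\ln2c$ to $2\int p'J\,\dd t$. In the second we substitute $X=t^2-c^2$, for which $p^2=(1+X)^{-1}-d^2(1+X)^{-2}$. It contributes $-\int\ln X\,\dd(p^2)=d^2$. Restoring $s$, we have
\begin{equation}
\tfrac12\langle G_{12},W^{-1}G_{12}\rangle=\frac1{2s^2}\int_0^{2\pi}\frac{\sin^2\beta+4\cos^2\beta\,\ln|2\cos\beta|}{\widetilde W(\theta_k=\varphi+\beta)}\,\dd\beta.
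\end{equation}
Equation~\eqref{eq:poisson} and the series $\ln|2\cos\beta|=-\sum_{n\ge1}(-1)^n\cos(2n\beta)/n$ now give
\begin{equation}
c_0^{(3)}=\tfrac32,\qquad c_1^{(3)}=-\tfrac12,\qquad c^{(3)}_{m\ge2}=\frac1{m(m^2-1)}.
\end{equation}
The value $c_0^{(3)}=\frac32$ agrees with the nondipolar pair action of Ref.~\cite{lucas} evaluated on point-vortex motion.

\subsection{The coordinate shift}
Up to a constant, $\ln|\zeta|=\ln\rho-\sum_{m\ge1}\gamma^m\cos(2m\theta)/m$. As a complex number, its gradient is
\begin{equation}
\nabla\ln|\zeta|=\frac{e^{i\theta}}\rho\Big[1+\sum_{m\ge1}\gamma^m\big(e^{2im\theta}-e^{-2im\theta}\big)\Big].
\end{equation}
Equation~\eqref{eq:delta} therefore requires the moments
\begin{equation}
\frac1{2\pi}\int(f_2+\sigma G_{12})\,\frac{e^{\pm i(2m+1)\theta}}\rho\,\dd^2r=\frac{M_m}{2s}\,e^{\pm i(2m+1)\varphi}.
\end{equation}
The contribution of $f_2$ to $M_m$ is $s\int_0^\infty\lambda J_{2m+1}(ks)\,\dd k=\ell_m$, by the derivative of Eq.~\eqref{eq:weber} at $p=0$. The contribution of $G_{12}$ is $2\sigma\int_0^\infty G_{2m+1}\,\dd t$. By Eq.~\eqref{eq:Gn} this equals $\sigma$ for $m=0$ and $-\sigma/[m(m+1)]$ otherwise. These are the values in Eq.~\eqref{eq:Mm}. Inversion through the midpoint gives $\boldsymbol\delta_2=-\boldsymbol\delta_1$, so $\bR=\br_2-\br_1-2\boldsymbol\delta_1$, which is Eq.~\eqref{eq:R}.

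\end{document}
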